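\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\vbar}{\overline{v}_p}
\newcommand{\sbold}{\mathbf{s}}
\newcommand{\pit}{\tilde{\pi}_L}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Optimal congruences for perturbed Eisenstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

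\maketitle

\begin{abstract}
\noindent
Let $\pi_L$ be a root of a separable Eisenstein polynomial of degree
$n$ over a local field $K$ of residue characteristic $p$.  Keating,
improving on Krasner, gave congruences which the coefficients of the
minimum polynomial satisfy as $\pi_L$ moves in its class modulo
$\pi_L^{\ell+1}$.  We determine the optimal moduli for these
congruences.  Keating's exponents are optimal if the residue field has
more than $p^{v_p(n)}$ elements.  Over a residue field with $p^d$
elements the optimal exponents, which we express as explicit finite
minima, exceed his by a total of at most $\lfloor v_p(n)/d\rfloor$, and
this total is attained for every $K$ and $n$.  We also give formulas
which determine all $n$ perturbed coefficients beyond Keating's moduli.
The earlier formulas did this for at most $v_p(n)+1$ coefficients.
\end{abstract}

\section{Introduction} \label{intro}

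Let $K$ be a complete discretely valued field, with normalized
valuation $v_K$, valuation ring $\OO_K$, maximal ideal
$\M_K=\pi_K\OO_K$, and residue field $\Kbar$ of characteristic $p>0$.
We do not require $\Kbar$ to be perfect.  Put $d=[\Kbar:\F_p]$, which
may be infinite, and $q=p^d$.  Fix a separable Eisenstein polynomial
\[f(X)=\sum_{h=0}^n(-1)^hc_hX^{n-h}\qquad(c_0=1)\]
over $K$ and a root $\pi_L$ of $f$, and put $L=K(\pi_L)$.  If $\pit$ is
any uniformizer of $L$ we write
$\tilde{f}(X)=\sum(-1)^h\tilde{c}_hX^{n-h}$ for its minimum polynomial.
For $\ell\ge1$ and $1\le h\le n$ the best congruence between
$\tilde{c}_h$ and $c_h$ that follows from
$\pit\equiv\pi_L\pmod{\M_L^{\ell+1}}$ has exponent
\[\gamma_h(\ell)=\min\{v_K(\tilde{c}_h-c_h):
\pit\in\pi_L+\M_L^{\ell+1}\}.\]
Our aims are to find $\gamma_h(\ell)$ and to compute the leading digits
of $\tilde{c}_h-c_h$ for every $h$.

Put $\nu=v_p(n)$ and $\vbar(k)=\min\{v_p(k),\nu\}$.  Let
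$\phi_0\ge\dots\ge\phi_{\nu}$ be the generalized Hasse-Herbrand
functions of $L/K$ (see Section~\ref{levels}), and put
\[\rho_h(\ell)=\left\lceil\frac{\phi_j(\ell)+h}{n}\right\rceil,
\qquad\text{where }j=\vbar(h).\]
For perfect $\Kbar$, Keating \cite[Th.\,4.3]{pert} proved that
$\gamma_h(\ell)\ge\rho_h(\ell)$.  Krasner \cite[p.\,157]{kras} had
obtained the weaker bound with $\phi_{\nu}$ in place of $\phi_j$.
Keating \cite[Th.\,4.5]{pert} also computed $\tilde{c}_h$ modulo
$\M_K^{\rho_h(\ell)+1}$ for at most $\nu+1$ values of $h$, one of which
had been treated by Krasner.  Krasner's formula is the basis of the
reduction algorithms in \cite{monge} and \cite{six}, and Keating's two
theorems are the main tools in \cite{fk}.  We know of no later
strengthening of these two theorems.

In Theorem~\ref{total} we prove that for every $f$, every $\ell\ge1$,
and $0\le j\le\nu$,
\begin{equation} \label{main}
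0\le\sum_{\vbar(h)\le j}(\gamma_h(\ell)-\rho_h(\ell))
\le\left\lfloor\frac{j}{d}\right\rfloor.
\end{equation}
Thus $\gamma_h(\ell)=\rho_h(\ell)$ whenever $|\Kbar|>p^{\vbar(h)}$.
Over small residue fields Keating's exponents can be improved, by an
amount which is unbounded as $n$ grows: for every $K$ and $n$ there is
an $f$ which attains the upper bound in (\ref{main}) with $j=\nu$.
Theorem~\ref{exact} gives the value of $\gamma_h(\ell)$ in all the
cases left open by Theorem~\ref{total}.  The answer is a closed formula
if $\ell\ge n/(q-1)$, and Corollary~\ref{galois} gives one for all
$\ell$ if $L/K$ is abelian.  In the remaining cases we obtain only a
minimum over an explicit finite list of uniformizers.  No formula in
terms of the $\phi_j$ alone can hold in general
(Example~\ref{quartic}).  Theorem~\ref{values} shows that, for each
$j$, the coefficients with $\vbar(h)=j$ jointly take at least a
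proportion $p^{-j}$ of the values that Keating's congruences allow,
when $\Kbar$ is finite.

For the leading digits we give two formulas, both valid for all $h$ and
$\ell$.  Theorem~\ref{newton} determines $\tilde{c}_h$ to at least
$\max\{1,\lfloor\phi_{\nu}(\ell)/n\rfloor\}$ digits beyond
$\rho_h(\ell)$.  Theorem~\ref{additive} expresses $\tilde{c}_h-c_h$
modulo $\M_K^{\rho_h(2\ell)}$ as an additive polynomial in the digits
of $\pit$.

The proofs in \cite{pert} use symmetric polynomials.  We use
substitution in power series instead, which is closer to the methods of
Krasner, Monge \cite{monge}, and Heiermann \cite{heier}.  In
particular, Lemma~\ref{subst} is a version of estimates used in
\cite{heier} and \cite[\S2]{towers}, and the correction made in
Theorem~\ref{newton} is a Newton step of the kind familiar from slope
factorization \cite{crv}.  The closest earlier optimality results that
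we know of are in \cite[\S5]{sym}.  They give the least valuation of the
$p^j$th coefficient of the characteristic polynomial on a power of
$\M_L$, when $\Kbar$ is large enough.

Section~\ref{levels} contains the facts we need about the $\phi_j$,
including the counting argument behind (\ref{main}).
Section~\ref{series} studies division and substitution in
$\OO_K[[X]]$.  The formulas for $\tilde{f}$ are proved in
Section~\ref{formulas} and the optimal congruences in
Section~\ref{optimal}.  The examples in Section~\ref{examples} show
that our bounds are attained.

\section{Indices of inseparability and levels} \label{levels}

Let $v_L$ be the normalized valuation of $L$, put $e_L=v_L(p)$, and
agree that $0\cdot\infty=0$.  The indices of inseparability of Fried
\cite{fried} and Heiermann \cite{heier} are given, as in
\cite[\S3]{pert}, by
\begin{equation} \label{ij}
i_j=\min_{1\le h\le n}
\bigl(v_L(c_h)-h+\max\{\vbar(h)-j,0\}\cdot e_L\bigr)
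\qquad(0\le j\le\nu).
\end{equation}
They are finite because $f$ is separable.  The $h$th term in
(\ref{ij}) is infinite or congruent to $-h$ modulo $n$.  So the minimum
occurs at a single value $h=b_j$, and $\vbar(i_j)=\vbar(b_j)$.  From
(\ref{ij}) we also read off
\begin{equation} \label{ineq}
0=i_{\nu}<i_{\nu-1}\le\dots\le i_0,\qquad
i_m\le i_j+(j-m)e_L\quad(m\le j).
\end{equation}
For real $x\ge0$ put
\[\phi_j(x)=\min\{i_m+p^mx:0\le m\le j\}.\]
This function is continuous and concave, its slopes lie between 1 and
$p^j$, and $\phi_j(0)=i_j$.  If $\Kbar$ is perfect then $\phi_{\nu}/n$
is the classical Hasse-Herbrand function $\phi_{L/K}$
\cite[Cor.\,6.11]{heier}.  We use this only in
Corollary~\ref{galois}.

\begin{lemma} \label{compare}
Let $0\le m<j\le\nu$ and $x\ge0$.  Then \\[.1cm]
(a) $\phi_m(x)\le\phi_j(x)+i_m$, with strict inequality if $x>0$.
\\[.1cm]
(b) $\phi_m(x)\le\phi_j(x)+(j-m)e_L$.
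\end{lemma}

\proof Choose $t\le j$ with $\phi_j(x)=i_t+p^tx$.  If $t\le m$ then
$\phi_m(x)=\phi_j(x)$, and we are done since $i_m>0$.  If $t>m$ then
$\phi_m(x)-\phi_j(x)\le i_m-i_t-(p^t-p^m)x$, and both claims follow
from (\ref{ineq}). \qed

\begin{lemma} \label{integer}
(a) If $x>0$, $m\le j$, and $\phi_j(x)=i_m+p^mx$, then $p^m\mid i_m$.
\\[.1cm]
(b) Let $N\in\Z$, put $j=\vbar(N)$, and suppose $N>i_j$.  Then the
unique $a>0$ such that $\phi_j(a)=N$ is an integer.
\end{lemma}

\proof (a) If $t=\vbar(b_m)$ were less than $m$ then (\ref{ij}) would
give $i_t=i_m$, and hence $i_t+p^tx<\phi_j(x)$.  This is impossible.

(b) We have $N=i_m+p^ma$ for some $m\le j$, and $p^m$ divides both $N$
and $i_m$. \qed \medskip

We call an integer $N$ with $N>i_{\vbar(N)}$ a {\em position}, and we
call the integer $a$ of Lemma~\ref{integer}(b) its {\em level}.  If
$N=kn-h$ with $1\le h\le n$, one should think of $N$ as labeling the
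coefficient of $\pi_K^k$ in $\tilde{c}_h$.  Since $\vbar(N)=\vbar(h)$,
for $\ell\ge1$ we have
\begin{equation} \label{dict}
k\ge\rho_h(\ell)\iff kn-h\text{ is a position of level at least }\ell.
\end{equation}
For a position $N$ of level $a$, with $j=\vbar(N)$, put
\[S(N)=\{m:0\le m\le j,\;i_m+p^ma=N\}.\]
This set is nonempty.  The slopes of $\phi_j$ just to the left and
right of $a$ are $p^{\max S(N)}$ and $p^{\min S(N)}$.

\begin{prop} \label{count}
Assume $d<\infty$ and let $0\le j\le\nu$.  There are at most $j/d$
positions $N$ such that $\vbar(N)\le j$ and $S(N)$ contains two
distinct elements which are congruent modulo $d$.
\end{prop}

\proof For $1\le t\le\nu$ the function $i_t+p^tx-\phi_{t-1}(x)$ is
strictly increasing, unbounded, and nonpositive at $x=0$.  Let $x_t$ be
its zero.  Let $N$ be one of the positions to be counted, let $a$ be
its level, and choose $m'<m$ in $S(N)$ with $m'\equiv m\pmod{d}$.  Put
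\[I(N)=\{m'+1,\dots,m\}\subset\{1,\dots,j\}.\]
For $t\in I(N)$ we have $\phi_{t-1}(a)=N\le i_t+p^ta$, with equality
for $t=m$.  If $m'\ge1$ we also have
$i_{m'}+p^{m'}a=N\le\phi_{m'-1}(a)$.  Therefore
\begin{equation} \label{xt}
x_t\le a\text{ for }t\in I(N),\qquad x_m=a,\qquad
x_{m'}\ge a\text{ if }m'\ge1.
\end{equation}
In particular $N=i_m+p^mx_m$, so distinct positions give intervals with
distinct right endpoints.

We claim that any two of these intervals are disjoint or nested.  If
not, there are positions $N_1\ne N_2$ whose data satisfy
$m_1'<m_2'<m_1<m_2$.  Then $m_1\in I(N_2)$ and $m_2'\in I(N_1)$, so
(\ref{xt}) gives
\[a_1=x_{m_1}\le a_2\le x_{m_2'}\le a_1.\]
Hence $N_1=\phi_{m_1}(a_1)=\phi_{m_1}(a_2)=N_2$, a contradiction.

Let $I^{\circ}(N)$ be what remains of $I(N)$ after removing those
intervals of our family which it properly contains.  The removed set is
a disjoint union of intervals whose sizes are divisible by $d$, and it
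misses the right endpoint of $I(N)$.  So $|I^{\circ}(N)|$ is a positive
multiple of $d$.  The sets $I^{\circ}(N)$ are pairwise disjoint subsets
of $\{1,\dots,j\}$, so there are at most $j/d$ of them. \qed

\section{Division and substitution in $\OO_K[[X]]$} \label{series}

Put $R=\OO_K[[X]]$.  The {\em weight} of a nonzero term $\alpha X^e$ is
$w=v_L(\alpha)+e-n$.  Note that $\vbar(w)=\vbar(e)$.  For $x,y\ge0$ let
$B(x,y)$ be the set of series in $R$ all of whose nonzero terms have
weight $w$ satisfying
\[w\ge\phi_{\vbar(w)}(x)+y,\]
and put $B(x)=B(x,0)$.  These are $\OO_K$-submodules of $R$, closed in
the $(\pi_K,X)$-adic topology.  By (\ref{ij}) we have $f\in B(0)$.  A
polynomial $\sum_{h=1}^n\delta_hX^{n-h}$ lies in $B(\ell)$ if and only
if $v_K(\delta_h)\ge\rho_h(\ell)$ for all $h$.

Let $g\in B(0)$ be a monic polynomial of degree $n$.  Then
$g\equiv X^n\pmod{\M_K}$.  By Weierstrass division each $H\in R$ is
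uniquely of the form $H=Qg+\rem_g(H)$, with $Q\in R$ and $\rem_g(H)$ a
polynomial of degree less than $n$.  Both depend linearly and
continuously on $H$.

For $\beta\in L$ define $[\beta]_h\in K$ by
$\beta=\sum_{h=1}^n(-1)^h[\beta]_h\pi_L^{n-h}$.  The nonzero summands
have distinct valuations modulo $n$, so
\begin{equation} \label{coords}
v_L(\beta)=\min_h\,(v_L([\beta]_h)+n-h).
\end{equation}
We have $\rem_f(H)=\sum_{h=1}^n(-1)^h[H(\pi_L)]_hX^{n-h}$.

\begin{lemma} \label{divide}
(a) Let $g$ be as above and let $H=Qg+\rem_g(H)$ lie in $B(x,y)$.  Then
$\rem_g(H)$ and $X^nQ$ lie in $B(x,y)$. \\[.1cm]
(b) Let $N=kn-h$ be a position of level $a$, with $1\le h\le n$, and
let $\alpha X^e\in B(a)$ have weight $w$.  Then
$v_K([\alpha\pi_L^e]_h)=k$ if $w=N$, and $v_K([\alpha\pi_L^e]_h)>k$
otherwise.
\end{lemma}

\proof (a) We may assume that $H=\alpha X^e$, of weight $w$, and use
induction on $e$.  The case $e<n$ is clear.  For $e\ge n$ write
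\begin{equation} \label{step}
\alpha X^e=\alpha X^{e-n}g+\alpha X^{e-n}(X^n-g).
\end{equation}
The last summand has degree less than $e$, so it is enough to show that
it lies in $B(x,y)$.  Each of its terms has weight $w+w'$ for some
$w'\ge i_{\vbar(w')}$.  Put $j=\vbar(w)$ and $m=\vbar(w+w')$.  If
$m\ge j$ then $w+w'\ge w\ge\phi_m(x)+y$.  If $m<j$ then $\vbar(w')=m$,
and Lemma~\ref{compare}(a) gives
\begin{equation} \label{drop}
w+w'\ge\phi_j(x)+y+i_m\ge\phi_m(x)+y,
\end{equation}
where the last inequality is strict if $x>0$.

(b) For $w\ge N$ this follows from (\ref{coords}).  Suppose $w<N$.
Since $w\ge\phi_{\vbar(w)}(a)$, we must have $\vbar(w)>\vbar(N)$.  If
$e<n$ it follows that $e\ne n-h$, so $[\alpha\pi_L^e]_h=0$.  If
$e\ge n$, use (\ref{step}) with $g=f$.  No term of the last summand has
weight $N$, since (\ref{drop}) would then give
$N>\phi_{\vbar(N)}(a)=N$.  The claim follows by induction on $e$.
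\qed \medskip

Let $\sbold=(s_a)_{a\ge1}$ be a nonzero sequence of nonnegative
integers, almost all of them 0.  For $e\ge0$ let $\binom{e}{\sbold}$ be
the coefficient of $\prod Z_a^{s_a}$ in $(1+\sum Z_a)^e$.  Put
\[\Sigma(\sbold)=\sum_aas_a,\qquad m(\sbold)=\min_a\vbar(s_a),\qquad
\omega(\sbold)=p^{-m(\sbold)}\Sigma(\sbold).\]
Then $\omega(\sbold)$ is an integer, and
\begin{equation} \label{omega}
\omega(\sbold)\ge\sum_{s_a\ne0}a.
\end{equation}

\begin{lemma} \label{subst}
Let $\alpha X^e\in B(x)$ and let $e'\ge0$ satisfy
$\vbar(e')=\vbar(e)$.  Then
$\binom{e'}{\sbold}\alpha X^{e+\Sigma(\sbold)}\in B(x+\omega(\sbold))$.
\end{lemma}

\proof Put $j=\vbar(e)$ and $m=\min\{j,m(\sbold)\}$.  For every $a$ the
integer $s_a\binom{e'}{\sbold}$ is a multiple of $e'$.  Hence $p^{j-m}$
divides $\binom{e'}{\sbold}$.  The exponent $e+\Sigma(\sbold)$ is
divisible by $p^m$, and by Lemma~\ref{compare}(b) the weight of our
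term is at least
\[\phi_j(x)+(j-m)e_L+p^m\omega(\sbold)
\ge\phi_m(x)+p^m\omega(\sbold)\ge\phi_m(x+\omega(\sbold)).\]
This proves the lemma. \qed \medskip

Define an $\OO_K$-linear operator on polynomials by
$\partial_{\sbold}X^e=\binom{e}{\sbold}X^{e+\Sigma(\sbold)}$.  By
Lemma~\ref{subst} it takes polynomials in $B(x)$ into
$B(x+\omega(\sbold))$.  If $U=1+\sum_{a\ge1}r_aX^a\in R$ and
$r^{\sbold}=\prod r_a^{s_a}$, then for $H\in\OO_K[X]$ we have
\begin{equation} \label{taylor}
H(XU)-H(X)=\sum_{\sbold\ne0}r^{\sbold}\,\partial_{\sbold}H.
\end{equation}

\section{Formulas for $\tilde{f}$} \label{formulas}

In this section we fix $\ell\ge1$ and $\pit\in\pi_L+\M_L^{\ell+1}$.
Choose $r_a\in\OO_K$ such that
\begin{equation} \label{digits}
\pit=\pi_L+\sum_{a\ge\ell}r_a\pi_L^{a+1},
\end{equation}
and put $U=1+\sum_{a\ge\ell}r_aX^a$.  Define a linear operator $T$ on
$\OO_K[X]$ by
\[T(H)=\rem_f(H(XU)-H(X)).\]

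\begin{prop} \label{neumann}
We have $\tilde{f}=\sum_{t\ge0}(-T)^tf$, and $T^tf\in B(t\ell)$ for all
$t\ge0$.
\end{prop}

\proof By (\ref{omega}), (\ref{taylor}) and Lemma~\ref{divide}(a), $T$
takes polynomials in $B(x)$ into $B(x+\ell)$.  This gives the second
claim.  Since $\tilde{f}(XU)$ vanishes at $\pi_L$ we have
$T\tilde{f}=-\rem_f(\tilde{f})=f-\tilde{f}$.  Hence for all $M\ge1$,
\[\tilde{f}=\sum_{t=0}^{M-1}(-T)^tf+(-T)^M\tilde{f}.\]
The map $H\mapsto H(XU)-H(X)$ raises the least weight of a term by at
least $\ell$, and by (\ref{coords}) the map $\rem_f$ does not lower it.
So $T^M\tilde{f}\rightarrow0$. \qed

\begin{remark} \label{same} \normalfont
In particular $\tilde{f}-f\in B(\ell)$.  This is the inequality
$\gamma_h(\ell)\ge\rho_h(\ell)$ of \cite[Th.\,4.3]{pert}.  It implies
that $v_L(\tilde{c}_h-c_h)-h>i_{\vbar(h)}$.  By (\ref{ineq}), if we
replace each $c_h$ in (\ref{ij}) by $\tilde{c}_h-c_h$ then every term
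exceeds $i_j$.  Thus $\tilde{f}$ has the same indices $i_j$ as $f$,
whether or not $\Kbar$ is perfect.
\end{remark}

Our first formula improves the precision of all $n$ coefficients by
means of one division.

\begin{theorem} \label{newton}
Choose $V\in1+X^{\ell}R$ such that $\pit=\pi_LV(\pit)$, and put
\[F=\sum_{h=0}^n(-1)^hc_hX^{n-h}V^h.\]
Let $g$ be the sum of $X^n$ and the terms of $F$ of degree less than
$n$, and write
$g+\rem_g(F)=\sum_{h=0}^n(-1)^h\hat{c}_hX^{n-h}$.  Then
$\tilde{f}\equiv g\pmod{\M_K^2}$, and for $1\le h\le n$ and
$j=\vbar(h)$ we have
\[v_K(\tilde{c}_h-\hat{c}_h)\ge\frac{\phi_j(\ell)+h}{n}
+\max\left\{1,\frac{\phi_{\nu}(\ell)}{n}\right\}.\]
In particular,
$\tilde{c}_h\equiv\hat{c}_h\pmod{\M_K^{\rho_h(\ell)+1}}$ for every $h$.
\end{theorem}

\proof Lemma~\ref{subst}, with $e=n-h$ and $e'=h$, shows that
$F-f\in B(\ell)$.  Hence $F-\tilde{f}\in B(\ell)\cap\M_KR$.  Since
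$F(\pit)=V(\pit)^nf(\pi_L)=0$, we have $F-\tilde{f}=Q\tilde{f}$ for
some $Q\in R$.  Lemma~\ref{divide}(a), applied to division by
$\tilde{f}\in B(0)$, gives $X^nQ\in B(\ell)$.  Reduction modulo $\M_K$
gives $Q\in\M_KR$.

Put $E=\tilde{f}-g$.  Then $-E$ is the sum of the terms of $Q\tilde{f}$
of degree less than $n$.  So $E\in B(\ell)\cap\M_K^2R$, and $g\in B(0)$.
From $F=(1+Q)(g+E)$ we get
\[g+\rem_g(F)-\tilde{f}=\rem_g(QE).\]
Put $y=\max\{n,\phi_{\nu}(\ell)\}$.  The product of a term of $Q$ and a
term of $E$ has weight $w_1+w_2$, where $w_1,w_2$ are weights of terms
of $X^nQ$ and $E$.  By the above, $w_i\ge y$ and
$w_i\ge\phi_{\vbar(w_i)}(\ell)$ for $i=1,2$.  For at least one $i$ we
have $\vbar(w_i)\le\vbar(w_1+w_2)$.  Hence
$w_1+w_2\ge\phi_{\vbar(w_1+w_2)}(\ell)+y$.  Thus $QE\in B(\ell,y)$, and
so $\rem_g(QE)\in B(\ell,y)$ by Lemma~\ref{divide}(a). \qed \medskip

Our second formula shows how $\tilde{c}_h$ depends on the digits $r_a$.
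Let $f^{[s]}$ be the $s$th Hasse derivative of $f$, so that
$f(X+Z)=\sum f^{[s]}(X)Z^s$.  For $1\le h\le n$, $a\ge1$, and
$0\le m\le\nu$ put
\[\theta_{h,a,m}=-\bigl[\pi_L^{(a+1)p^m}f^{[p^m]}(\pi_L)\bigr]_h.\]

\begin{theorem} \label{additive}
(a) We have $\theta_{h,a,m}\in\M_K^{\rho_h(a)}$, and for
$1\le h\le n$,
\[\tilde{c}_h\equiv c_h+\sum_{a=\ell}^{2\ell-1}\sum_{m=0}^{\nu}
\theta_{h,a,m}\,r_a^{p^m}\pmod{\M_K^{\rho_h(2\ell)}}.\]
(b) Let $N=kn-h$ be a position of level $a$.  Then
$v_K(\theta_{h,a,m})=k$ if and only if $m\in S(N)$.
\end{theorem}

\proof (a) By Proposition~\ref{neumann} and (\ref{taylor}),
\[\tilde{f}\equiv f-\sum_{\sbold}r^{\sbold}\rem_f(\partial_{\sbold}f)
\pmod{B(2\ell)},\]
where $\sbold$ runs over the nonzero sequences supported on
$a\ge\ell$.  The summand lies in $B(\omega(\sbold))$.  We have
$\omega(\sbold)\ge2\ell$ unless $\sbold$ has a single nonzero entry
$s_a=p^m$, with $m\le\nu$ and $a<2\ell$.  For any $a\ge1$ and
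$m\le\nu$, the sequence with single nonzero entry $s_a=p^m$ has
$\omega(\sbold)=a$, and
$\partial_{\sbold}f=X^{(a+1)p^m}f^{[p^m]}\in B(a)$.  Both claims
follow.

(b) The terms of $X^{(a+1)p^m}f^{[p^m]}$ have weights
\[w_b=v_L(c_b)-b+v_L\left(\binom{n-b}{p^m}\right)+p^ma
\qquad(0\le b<n),\]
and the finite ones are distinct modulo $n$.  By Lemma~\ref{divide}(b)
we must show that some $w_b$ equals $N$ if and only if $m\in S(N)$.  If
$e$ is a positive multiple of $p^m$ then
$\binom{e}{p^m}=\frac{e}{p^m}\binom{e-1}{p^m-1}$, and the last factor
is 1 modulo $p$ by Lucas's theorem.  Hence
$v_p\bigl(\binom{e}{p^m}\bigr)=v_p(e)-m$.

Suppose $w_b=N$, and put $t=\vbar(b)$, so that $v_L(c_b)-b\ge i_t$.  If
$t<m$ then $\vbar(N)=t$ and $N\ge i_t+p^ma>\phi_t(a)=N$, which is
absurd.  So $t\ge m$.  Then $\vbar(N)\ge m$ and
\[N\ge i_t+(t-m)e_L+p^ma\ge i_m+p^ma\ge\phi_{\vbar(N)}(a)=N.\]
Hence $m\in S(N)$.  Conversely, let $m\in S(N)$ and put
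$t=\vbar(b_m)$.  Then $t\ge m$ by Lemma~\ref{integer}(a).  If $t<\nu$
then $v_p(n-b_m)=t$, so $w_{b_m}=i_m+p^ma=N$.  If $t=\nu$ then
(\ref{ij}) gives $i_m=(\nu-m)e_L$, so $w_0=N$. \qed \medskip

For a position $N=kn-h$ of level $a$, let $P_N(Z)\in\Kbar[Z]$ be the
reduction of $\pi_K^{-k}\sum_{m=0}^{\nu}\theta_{h,a,m}Z^{p^m}$.

\begin{cor} \label{lead}
The monomials which occur in $P_N$ are exactly the $Z^{p^m}$ with
$m\in S(N)$.  If $r\in\OO_K$ and
$\pit\equiv\pi_L+r\pi_L^{a+1}\pmod{\M_L^{a+2}}$, then
$\pi_K^{-k}(\tilde{c}_h-c_h)$ is integral and reduces to
$P_N(\overline{r})$.
\end{cor}

\proof Apply Theorem~\ref{additive} with $\ell=a$.  By (\ref{dict}) we
have $\rho_h(a)=k$, and $\rho_h(a')>k$ for $a'>a$. \qed

\begin{remark} \normalfont
Apart from the form of the coefficients, the congruence in
Corollary~\ref{lead} is that of \cite[Th.\,4.5]{pert}.  It is what
remains of Theorem~\ref{additive}(a) when $\rho_h(2\ell)$ is replaced
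by $\rho_h(\ell+1)$.  Lemma~\ref{integer} shows that every digit of
$\tilde{c}_h$ from $\rho_h(\ell)$ onward is governed by such a
congruence at some level $a\ge\ell$.
\end{remark}

\section{The optimal congruences} \label{optimal}

Say that a position $N$ is {\em exceptional} if $P_N(z)=0$ for all
$z\in\Kbar$.  Since $P_N\ne0$, this can happen only if $\Kbar$ is
finite.  In that case the function $z\mapsto z^{p^m}$ on $\Kbar$
depends only on $m$ modulo $d$, and the $d$ functions obtained in this
way are linearly independent.  So if $N$ is exceptional then $S(N)$
contains two distinct elements which are congruent modulo $d$.  By
Proposition~\ref{count} there are at most $j/d$ exceptional positions
with $\vbar(N)\le j$, where $j/\infty=0$.  Hence we may define
\[\tau_h(\ell)=\min\{k\ge\rho_h(\ell):kn-h\text{ is not exceptional}\}.\]

\begin{theorem} \label{total}
(a) For $1\le h\le n$ and $\ell\ge1$ we have
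$\rho_h(\ell)\le\gamma_h(\ell)\le\tau_h(\ell)$. \\[.1cm]
(b) For $0\le j\le\nu$ and $\ell\ge1$ we have
\[\sum_{\substack{1\le h\le n\\ \vbar(h)\le j}}
(\gamma_h(\ell)-\rho_h(\ell))\le\left\lfloor\frac{j}{d}\right\rfloor.\]
In particular, $\gamma_h(\ell)=\rho_h(\ell)$ if $|\Kbar|>p^{\vbar(h)}$.
\\[.1cm]
(c) For a given $h$, we have $\gamma_h(\ell)=\rho_h(\ell)$ for all
$\ell\ge1$ if and only if no exceptional position is congruent to $-h$
modulo $n$.
\end{theorem}

\proof (a) The first inequality is in Remark~\ref{same}.  Put
$k=\tau_h(\ell)$ and $N=kn-h$.  By (\ref{dict}), $N$ has level
$a\ge\ell$.  Choose $r\in\OO_K$ with $P_N(\overline{r})\ne0$.  For
$\pit=\pi_L+r\pi_L^{a+1}$, Corollary~\ref{lead} gives
$v_K(\tilde{c}_h-c_h)=k$.

(b) The integers $kn-h$ with $\vbar(h)\le j$ and
$\rho_h(\ell)\le k<\tau_h(\ell)$ are distinct exceptional positions $N$
with $\vbar(N)\le j$.  There are at most $j/d$ of these.

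(c) One implication follows from (a).  For the other, let $kn-h$ be
exceptional of level $a$.  Then $\gamma_h(a)>k=\rho_h(a)$ by
Corollary~\ref{lead}. \qed \medskip

It remains to find $\gamma_h(\ell)$ when $\tau_h(\ell)>\rho_h(\ell)$.
Then $\Kbar$ is finite, and we may take the digits in (\ref{digits})
from the Teichm\"uller set $\mathcal{T}=\{r\in\OO_K:r^q=r\}$.

\begin{theorem} \label{exact}
Suppose that $\tau=\tau_h(\ell)$ is greater than $\rho_h(\ell)$, and
let $a^*$ be the level of $(\tau-1)n-h$.  Then
$\ell\le a^*<\ell+n/(q-1)$. \\[.1cm]
(a) If $2\ell>a^*$, and in particular if $\ell\ge n/(q-1)$, then
\[\gamma_h(\ell)=\min\Biggl\{\tau,\;
\min_{\substack{\ell\le a\le a^*\\0\le\mu<d}}
v_K\Biggl(\sum_{\substack{0\le m\le\nu\\m\equiv\mu\;(\mathrm{mod}\,d)}}
\theta_{h,a,m}\Biggr)\Biggr\}.\]
(b) For every $\ell$, $\gamma_h(\ell)$ is the minimum of $\tau$ and the
values of $v_K(\tilde{c}_h-c_h)$ at the finitely many uniformizers
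\[\pit=\pi_L+\sum_{a\in A}r_a\pi_L^{a+1},\]
where $r_a\in\mathcal{T}$ and $A$ is a set of integers $a\ge\ell$ whose
sum is at most $a^*$.
\end{theorem}

\proof Put $j=\vbar(h)$, $D=\tau-\rho_h(\ell)$, and $a_0=\ell$.  Let
$a_1<\dots<a_D=a^*$ be the levels of the exceptional positions $kn-h$
with $\rho_h(\ell)\le k<\tau$.  Then $a_1\ge\ell$.  At each of
$a_1,\dots,a_D$ the slope of $\phi_j$ drops by a factor of at least
$q$, so the slope is at least $q^{D-t+1}$ to the left of $a_t$.  Since
$\phi_j(a_t)-\phi_j(a_{t-1})\le n$ for $1\le t\le D$, we get
$a^*-\ell\le n(q^{-1}+\dots+q^{-D})<n/(q-1)$.  Note also that
$\rho_h(a)\ge\tau$ for all $a>a^*$, by (\ref{dict}).

(a) Let $\Theta_{a,\mu}$ be the inner sum in the statement.  For digits
$r_a\in\mathcal{T}$, Theorem~\ref{additive}(a) gives
\[\tilde{c}_h-c_h\equiv\sum_{a=\ell}^{a^*}\sum_{\mu=0}^{d-1}
\Theta_{a,\mu}r_a^{p^{\mu}}\pmod{\M_K^{\tau}}.\]
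For a polynomial over $\OO_K$ of degree less than $q$, the least
valuation of a value on $\mathcal{T}$ equals the least valuation of a
coefficient.  Apply this with one nonzero digit at a time, and use
$\gamma_h(\ell)\le\tau$.

(b) Put $T_{\sbold}=\rem_f\circ\,\partial_{\sbold}$.  By
Proposition~\ref{neumann} and (\ref{taylor}), $\tilde{f}-f$ is the sum
of the polynomials
\[(-1)^tr^{\sbold_1+\dots+\sbold_t}T_{\sbold_1}\cdots T_{\sbold_t}f
\in B(\omega(\sbold_1)+\dots+\omega(\sbold_t))\qquad(t\ge1).\]
Only the finitely many with $\sum\omega(\sbold_i)\le a^*$ affect
$\tilde{c}_h$ modulo $\M_K^{\tau}$.  By (\ref{omega}) it follows that
$\tilde{c}_h-c_h\equiv\sum_AF_A(r)\pmod{\M_K^{\tau}}$, where $A$ runs
over the sets in the statement and $F_A$ is a polynomial whose monomials
all involve exactly the variables $r_a$ with $a\in A$.  Let $r|_{A'}$
be obtained from the sequence $r$ by setting the digits outside $A'$
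equal to 0.  By inclusion-exclusion, $F_A(r)$ is congruent modulo
$\M_K^{\tau}$ to an alternating sum of the values of $\tilde{c}_h-c_h$
at the sequences $r|_{A'}$ with $A'\subset A$.  So $\gamma_h(\ell)$ is
at least the stated minimum.  The opposite inequality follows from the
definition of $\gamma_h(\ell)$ and Theorem~\ref{total}(a).
\qed \medskip

For Galois extensions the exceptional positions can be read off from
the ramification groups.

\begin{cor} \label{galois}
Let $\Kbar$ be finite and let $L/K$ be Galois with group $G$.  Then the
exceptional positions are the numbers $n\phi_{L/K}(a)$, where $a\ge1$
is an integer such that $|G_a/G_{a+1}|=q$.  If $G$ is abelian then for
all $\ell\ge1$ we have $\gamma_h(\ell)=\rho_h(\ell)$ for $h<n$, and
\[\gamma_n(\ell)=1+\min\{k\in\Z:k\ge\phi_{L/K}(\ell),\;
|G^k/G^{k+1}|<q\}.\]
\end{cor}

\proof The slope of $\phi_{\nu}=n\phi_{L/K}$ changes only at integers
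$x\ge1$, where it drops by the factor $|G_x/G_{x+1}|\le q$
\cite[IV]{cl}.  Let $N$ be exceptional of level $a$, put $j=\vbar(N)$,
and choose $m',m\in S(N)$ with $m-m'\ge d$.  The functions $\phi_{\nu}$
and $\phi_j$ agree for large arguments.  Let $x\ge a$ be least such
that $\phi_{\nu}(x)=\phi_j(x)$.  Since $\phi_{\nu}\le\phi_j$, the slope
of $\phi_{\nu}$ just to the right of $x$ is at most $p^{m'}$.  If $x>a$
then $\phi_{\nu}<\phi_j$ just to the left of $x$, so the slope of
$\phi_{\nu}$ there exceeds $p^j\ge qp^{m'}$.  This is impossible.  Hence
$N=\phi_{\nu}(a)$, and the slope of $\phi_{\nu}$ drops at $a$ by a
factor of at least $p^{m-m'}$.  Therefore $|G_a/G_{a+1}|=q$.

Conversely, suppose $|G_a/G_{a+1}|=q$ and write
$N=\phi_{\nu}(a)=i_m+p^ma$.  By Lemma~\ref{integer}(a) we have
$\vbar(N)\ge m$, so $N$ is a position of level $a$.  For every
$r\in\OO_K$ some conjugate of $\pi_L$ is congruent to
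$\pi_L+r\pi_L^{a+1}$ modulo $\M_L^{a+2}$.  Hence $N$ is exceptional by
Corollary~\ref{lead}.

Now let $G$ be abelian.  By the Hasse-Arf theorem the exceptional
positions are the $kn$ with $k$ a positive integer and
$|G^k/G^{k+1}|=q$.  So $\tau_h(\ell)=\rho_h(\ell)$ for $h<n$, and
$\tau_n(\ell)$ is the displayed value.  The reciprocity map kills norms
and carries $1+\M_K^k$ onto $G^k$ \cite[XV\,\S2]{cl}.  Thus if
$|G^k/G^{k+1}|=q$, every norm in $1+\M_K^k$ lies in $1+\M_K^{k+1}$.
Applying this repeatedly to the norm
$\tilde{c}_n/c_n\in1+\M_K^{\rho_n(\ell)-1}$ gives
$\gamma_n(\ell)\ge\tau_n(\ell)$. \qed \medskip

Finally we consider several coefficients at once.  Part (a) below is
proved by the successive approximations used for the norm in
\cite[V]{cl}.  Part (b) says that over a large residue field every
linear congruence satisfied by the differences $\tilde{c}_h-c_h$ follows
from those of Keating.

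\begin{theorem} \label{values}
Let $\ell\ge1$ and let $\pit$ range over $\pi_L+\M_L^{\ell+1}$.
\\[.1cm]
(a) Fix $0\le j\le\nu$, put
$\Lambda=\prod_{\vbar(h)=j}\M_K^{\rho_h(\ell)}$, and let
$Y\subset\Lambda$ be the set of tuples
$(\tilde{c}_h-c_h)_{\vbar(h)=j}$.  If $j=0$, or if $\Kbar$ is
algebraically closed, then $Y=\Lambda$.  If $\Kbar$ is finite then the
Haar measure of $Y$ is at least $p^{-j}$ times that of $\Lambda$.
\\[.1cm]
(b) If $|\Kbar|>p^{\nu}$ then the tuples
$(\tilde{c}_h-c_h)_{1\le h\le n}$ generate the $\OO_K$-module
$\prod_{h=1}^n\M_K^{\rho_h(\ell)}$.
\end{theorem}

\proof (a) Let $N_0<N_1<\cdots$ be the positions of level at least
$\ell$ with $\vbar(N_t)=j$, and let $a_0<a_1<\cdots$ be their levels.
Put $\Lambda_t=\prod_{\vbar(h)=j}\M_K^{\rho_h(a_t)}$.  By (\ref{dict})
we have $\Lambda_0=\Lambda$, $\Lambda_t/\Lambda_{t+1}\cong\Kbar$, and
$\bigcap\Lambda_t=0$.  By Remark~\ref{same} the positions, their
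levels, and the sets $S(N)$ are the same for $\tilde{f}$ as for $f$.
So replacing $\pit$ by $\pit+r\pit^{a_t+1}$ changes our tuple by an
element of $\Lambda_t$.  By Corollary~\ref{lead}, applied to
$\tilde{f}$, the class of this element in $\Lambda_t/\Lambda_{t+1}$ is
$P(\overline{r})$, where $P$ is an additive polynomial whose monomials
are the $Z^{p^m}$ with $m\in S(N_t)$.

If $j=0$ or $\Kbar$ is algebraically closed then $P$ is surjective, and
successive approximation gives $Y=\Lambda$.  Suppose $\Kbar$ is finite.
Then $P$ has at most $\sigma_t=p^{\max S(N_t)-\min S(N_t)}$ roots.  So
each coset of $\Lambda_t$ which meets $Y$ contains at least
$q/\sigma_t$ cosets of $\Lambda_{t+1}$ which meet $Y$.  Since $Y$ is
compact, its relative measure is at least $\prod_t\sigma_t^{-1}$.  But
$\sigma_t$ is the factor by which the slope of $\phi_j$ drops at $a_t$,
so $\prod_t\sigma_t\le p^j$.

(b) Put $\Omega_a=\prod_{h=1}^n\M_K^{\rho_h(a)}$ for $a\ge\ell$, and
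let $\Omega\subset\Omega_{\ell}$ be the module generated by our tuples.
By (\ref{dict}), $\Omega_a/\Omega_{a+1}$ is a $\Kbar$-vector space with
one coordinate for each position $N$ of level $a$.  The uniformizer
$\pi_L+r\pi_L^{a+1}$ gives the vector $(P_N(\overline{r}))_N$.  The
sets $S(N)$ for these $N$ are disjoint, because $m\in S(N)$ implies
$N=i_m+p^ma$.  Since $\deg P_N<|\Kbar|$, the $P_N$ are linearly
independent as functions on $\Kbar$.  So our vectors span
$\Omega_a/\Omega_{a+1}$.  Hence $\Omega+\Omega_a=\Omega_{\ell}$ for all
$a\ge\ell$, and $\Omega=\Omega_{\ell}$ by Nakayama's lemma. \qed

\section{Examples} \label{examples}

The first two examples show that the bound in Theorem~\ref{total}(b) is
attained.  We begin with $j=\nu$.

\begin{example} \normalfont
Let $K$ be any local field with finite residue field, let $n\ge1$, and
put $D=\lfloor\nu/d\rfloor$.  Let $M/K$ be the abelian extension whose
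norm group is generated by $\pi_K$, the $(q-1)$th roots of unity, and
$1+\M_K^{D+1}$.  It is totally ramified of degree $q^D$.  Let $L/M$ be
any separable totally ramified extension of degree $n/q^D$.  The norm
from $L$ to $K$ of a principal unit lies in $1+\M_K^{D+1}$, so for
every choice of $\pi_L$ we have $\gamma_n(1)\ge D+2$.  On the other
hand $0<\phi_{\nu}(1)\le p^{\nu}$, so $\rho_n(1)=2$.  By
Theorem~\ref{total}(b) we get
$\gamma_n(1)=\rho_n(1)+\lfloor\nu/d\rfloor$, and
$\gamma_h(1)=\rho_h(1)$ for $h<n$. \qed
\end{example}

The improvement is not confined to the constant term.

\begin{example} \normalfont
Let $K=\F_q((\pi_K))$, and let $1\le h\le n$ satisfy $j=\vbar(h)<\nu$
and $D=\lfloor j/d\rfloor\ge1$.  Assume that $p$ is odd or $d\nmid j$.
We construct $f$ and $\ell$ with $\gamma_h(\ell)=\rho_h(\ell)+D$.

For $0\le i\le D$ put $z_i=X^{-n/q^i}$ and
$W_i=\prod_{i'\ne i}(z_i-z_{i'})^{-1}$.  Since $p\mid n/q^D$ we have
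$W_i\in\F_p[[X^p]]$.  The order of $W_i$ is
$\sum_{i'\ne i}n/q^{\min\{i,i'\}}$, which is at least the order $o$ of
$W_D$.  Lagrange interpolation gives
\begin{equation} \label{lagrange}
\sum_{i=0}^Dz_i^sW_i=0\qquad(0\le s<D).
\end{equation}
Our assumption lets us choose $\ell\ge Dn$ with
$\ell\not\equiv0,-h/q^D\pmod{p}$.  Choose $k$ so that $N=kn-h$ is at
least $q^D\ell+Dn$.  The integers $\lambda_i=N/q^i-\ell$ are then
positive and prime to $p$.  Define $\alpha_w\in\F_p$ and $f$ by
\begin{align*}
\sum_w\alpha_wX^w&=\sum_{i=0}^D\lambda_i^{-1}
\bigl(X^{\lambda_i-o}W_i\bigr)^{q^i}, \\
f(X)&=X^n-\pi_K+\sum_w\alpha_w\pi_K^{\lfloor w/n\rfloor+1}
X^{w-n\lfloor w/n\rfloor}.
\end{align*}
The summand of $f$ indexed by $w$ has weight $w$.  The exponents $w$
which come from $W_i$ satisfy $w/q^i\equiv\lambda_i\pmod{p}$, hence
$\vbar(w)=di$.  They also satisfy $w\ge N-q^i\ell$, and equality occurs
for $i=D$.  So $f$ is Eisenstein and separable,
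$i_j=N-q^D\ell\ge Dn$, and $\phi_j(\ell)=N$.  Therefore
$\rho_h(\ell)=k$ and $\rho_h(2\ell)\ge k+D$.  In addition,
$\pi_K/\pi_L^n\equiv1\pmod{\M_L^{i_j}}$.

By Theorems~\ref{additive}(a) and \ref{total}(b) it is enough to show,
for $r\in\F_q$ and $a\ge\ell$, that
\[\beta=\sum_{m=0}^{\nu}r^{p^m}\pi_L^{(a+1)p^m}f^{[p^m]}(\pi_L)\]
satisfies $[\beta]_h\in\M_K^{k+D}$.  By (\ref{coords}) we may compute
modulo $\M_L^{n+N+Dn}$.  The term $X^n$ of $f$ contributes an
$\F_q$-multiple of $\pi_L^{n+ap^{\nu}}$.  Since
$ap^{\nu}+i_j\ge N+Dn$, we may replace factors $\pi_L^n$ in it by
$\pi_K$.  This leaves a $K$-multiple of some $\pi_L^e$ with $e<n$ and
$p^{\nu}\mid e$, which does not affect $[\beta]_h$.  A summand of $f$
with $\vbar(w)=di$ contributes 0 for $m<di$, and its contributions for
$m>di$ have valuation at least $n+w+2q^i\ell\ge n+N+Dn$.  Its
contribution for $m=di$ has valuation at least $n+N$.  Since
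$i_j\ge Dn$, we may interchange $\pi_K$ and $\pi_L^n$ in all such
terms, so this contribution is $\lambda_i\alpha_wr\pi_L^{n+w+aq^i}$.
These add up to
\[r\pi_L^{n+N}\sum_{i=0}^D
\bigl(\pi_L^{a-\ell-o}W_i(\pi_L)\bigr)^{q^i}.\]
For $0\le s<D$ the coefficient of $\pi_K^{k+s}$ in $(-1)^h[\beta]_h$ is
the coefficient of $\pi_L^{n+N+sn}$ in this series.  It equals the
constant term of $rX^{a-\ell-o}\sum_iz_i^sW_i$, which is 0 by
(\ref{lagrange}). \qed
\end{example}

The last two examples rule out two simplifications of
Theorem~\ref{exact}.  First, $\gamma_h(\ell)$ is not determined by $K$,
$n$, the indices $i_j$, and the polynomials $P_N$.

\begin{example} \label{quartic} \normalfont
Let $K=\Q_2$.  The polynomials $f_1=X^4+6X^2+4X+2$, taken from
\cite[Ex.\,5.2]{pert}, and $f_2=(X+1)^4+1$ both have
$(i_0,i_1,i_2)=(5,2,0)$.  Since $\Kbar=\F_2$, they have the same $P_N$
for all $N$.  The positions 4 and 8 have levels 1 and 3, with
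$P_4=Z^4+Z^2$ and $P_8=Z^2+Z$.  Both are exceptional, and by
Proposition~\ref{count} there are no others.  So $\gamma_h=\rho_h$ for
$h<4$, while $\tau_4(\ell)=4$ for $\ell=1,2,3$.

A root of $f_2$ generates $\Q_2(\zeta_8)$, so Corollary~\ref{galois}
applies to it.  For $f_1$, the uniformizer $\pi_L+\pi_L^2$ gives
$\tilde{c}_4=2f_1(-1)=10$, and $\pi_L+\pi_L^3$ gives
$\tilde{c}_4=2f_1(\sqrt{-1})f_1(-\sqrt{-1})=50$.  Using
Corollary~\ref{lead} and Theorem~\ref{exact}(b) we obtain the
following values:
\[\begin{array}{|c|c|c|c|}
\hline
\ell&\rho_4(\ell)&\gamma_4(\ell)\text{ for }f_1
&\gamma_4(\ell)\text{ for }f_2 \\
\hline
1&2&3&4 \\
\hline
2&3&4&4 \\
\hline
3&3&4&4 \\
\hline
\end{array}\]
In particular, the two values of $\gamma_4(1)$ differ. \qed
\end{example}

Second, sets $A$ with one element do not suffice in
Theorem~\ref{exact}(b).

\begin{example} \normalfont
Let $K=\F_2((\pi_K))$ and $f=X^{14}+\pi_KX^5+\pi_K$, and take $h=4$,
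$\ell=1$.  Then $c_4=0$, $(i_0,i_1)=(5,0)$, $\rho_4(1)=1$,
$\tau_4(1)=2$, and $a^*=5$.  Let $\pit=\Phi(\pi_L)$ with
$\Phi\in X+X^2\F_2[[X]]$, and let $\Psi$ be the inverse of $\Phi$ under
composition.  We may take $V=X/\Psi$ in Theorem~\ref{newton}.  The
congruence $\tilde{f}\equiv g\pmod{\M_K^2}$ and the invariance of
residues give
\[\tilde{c}_4/\pi_K\equiv\Res\bigl(X^3(\Psi^{-9}+\Psi^{-14})\,dX\bigr)
=\Res\bigl(\Phi^3\Phi'\,(X^{-9}+X^{-14})\,dX\bigr)\pmod{\M_K}.\]
This is the sum of the coefficients of $X^8$ and $X^{13}$ in
$\Phi^3\Phi'$.  If $\Phi=X+X^{a+1}$ then $\Phi^3\Phi'$ is the reduction
of
\[\sum_{s=0}^4\frac{4+as}{4}\binom{4}{s}X^{3+as}\in\Z[X].\]
The sum of our two coefficients is $9+21$ for $a=5$, it is 14 for
$a=10$, and it is 0 otherwise.  Hence $\tilde{c}_4\in\M_K^2$ whenever
$\pit=\pi_L+\pi_L^{a+1}$.  However, if $\Phi=X+X^2+X^4$ then
\[\Phi^3\Phi'=X^3+X^4+X^5+X^8+X^9+X^{10}+X^{12},\]
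so $v_K(\tilde{c}_4)=1$.  Thus $\gamma_4(1)=1$.  This value is attained
with $A=\{1,3\}$, but with no set $A$ of one element. \qed
\end{example}

\end{document}
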